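\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Afr}{\mathfrak A}

\title{Projections in infinite free product C$^*$--algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a reduced free product of C$^*$--algebras in which infinitely many
factors contain a unitary of mean zero. Dykema and R\o rdam proved that if the
free product state is a trace, then it determines the order on $K_0$ and decides
whether the real rank is zero, and that otherwise the algebra is simple and
purely infinite. We derive all of this from one lower bound for sums of free
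unitaries, which comes from the triangle inequality. The proof is
self-contained, and it uses neither stable rank one nor selflessness.
\end{abstract}

\section*{Introduction}

Suppose we are given unital C$^*$--algebras $A_\iota$, $\iota\in I$, with states
$\varphi_\iota$ having faithful GNS representations. The construction of
Voiculescu~\cite{Voi} and Avitzour~\cite{Avi} produces the reduced free product
\[
(A,\varphi)=\mathop{*}_{\iota\in I}(A_\iota,\varphi_\iota),
\]
a unital C$^*$--algebra generated by copies of the $A_\iota$ that are free with
respect to the state $\varphi$. This state is a trace exactly when every
$\varphi_\iota$ is one (see~\cite{VDN}). We are concerned with the case where
$\ker\varphi_\iota$ contains a unitary for infinitely many $\iota$.

For faithful states, the projections in these algebras were described by Dykema
and R\o rdam in~\cite[Theorem~2.1]{DR2}, which is Theorem~\ref{thm-main} below.
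Their proof takes from~\cite{DR1} comparison results for free elements, a
construction of free Haar unitaries in matrix algebras, and a theorem on proper
infiniteness. It also relies on the stable rank theorem of~\cite{DHR}, on the
comparison theory of~\cite{Ror}, and on Cuntz's results~\cite{Cun} about
$\mathcal O_\infty$. More recently, Robert~\cite[Theorem~2.8]{Rob} showed that
$(A,\varphi)$ is selfless, Gould~\cite{Gou} treated nonfaithful states, and Gould
and Robert~\cite[Theorem~3.2]{GR} deduced strict comparison from selflessness by
a short estimate with creation operators. This route requires the theory of
selfless algebras, and real rank zero is still reached through stable rank one
and the criterion of~\cite{Ror}; see, for example,
\cite[Proposition~6.1]{Bell}.

The proof given here uses only the Hilbert space on which $A$ is defined. If $x$
is a normalized sum of many free unitaries of mean zero, $p$ is a projection and
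$a$ is a contraction with $\varphi(p)<\varphi(a^*a)$, then $ax$ is bounded below
on the range of $p$. Comparison of projections follows by polar decomposition.
Applying the bound to both $x$ and $x^*$ gives an explicit formula for
approximate spectral projections, and this replaces stable rank one. If
$\varphi$ is not a trace, a $2\times2$ matrix and a counting argument give pure
infiniteness. Faithfulness of the $\varphi_\iota$ is never needed.

The ideas behind the lower bound are not new. The estimate in
Lemma~\ref{lem-bound} is an asymptotic form of the one used by Gould and
Robert~\cite{GR}, and goes back to Haagerup~\cite{Haa}. The splitting of free
unitaries in Lemma~\ref{lem-free} is that of Haagerup and
Pisier~\cite[Proposition~1.1]{HP}, and Ozawa~\cite[Section~5]{Oza} used it to
produce asymptotic creation operators in the same way. What we add is the direct
passage from this bound to real rank zero and to pure infiniteness, in
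Theorem~\ref{thm-general}. The first of these arguments was suggested by subspace
iteration from a random starting space in numerical linear algebra~\cite{HMT}.
The second is akin to Haagerup's treatment of algebras without traces
in~\cite{Haa}.

Following Brown and Pedersen~\cite{BP}, we write $\RR(A)=0$ if every self-adjoint
element of $A$ is a limit of invertible self-adjoint elements. Following
Cuntz~\cite{Cun}, we call a simple C$^*$--algebra \emph{purely infinite} if each
of its nonzero hereditary subalgebras has an infinite projection.

\section{Comparison of projections from a lower bound}

In this section $A$ is a C$^*$--algebra of operators on a Hilbert space $H$,
containing the identity, and $\varphi$ is the state given by a cyclic unit vector
$\Omega$. If $\varphi$ is a trace, then it is faithful, because in that case
$\|ab\Omega\|^2=\varphi(abb^*a^*)\le\|b\|^2\varphi(a^*a)$ for all $a,b\in A$.

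For $b\in M_n(A)$ put
\[
\Phi(b)=(\varphi\otimes\Tr_n)(b)=\sum_{k=1}^n\varphi(b_{kk}).
\]
The unit of $M_n(A)$ is written $1_n$. Matrices of different sizes are compared
after padding with zeros, which does not affect $\Phi$. For projections, $\sim$
and $\lesssim$ denote Murray--von Neumann equivalence and subequivalence.

We assume throughout the section that for each $n\in\N$ there are sequences
$x_N\in M_n(A)$ and $s_N,t_N\in B(H^n)$ such that, as $N\to\infty$,
\begin{itemize}
\item[($\alpha$)] $\|x_N-s_N-t_N^*\|\to0$;
\item[($\beta$)] $s_N^*bs_N\to\Phi(b)1_n$ and $t_N^*bt_N\to\Phi(b)1_n$ in norm,
for every $b\in M_n(A)$.
\end{itemize}

\begin{lemma}\label{lem-bound}
Let $a,b\in M_n(A)$ satisfy $\|a\|\le1$ and $\Phi(bb^*)<\Phi(a^*a)$. There is
$c>0$ such that, for all large $N$ and all $\xi\in H^n$ with $b\xi=\xi$,
\[
\|ax_N\xi\|\ge c\|\xi\|\qquad\text{and}\qquad\|ax_N^*\xi\|\ge c\|\xi\|.
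\]
\end{lemma}

\begin{proof}
If $\xi=b\xi$ is a unit vector, then
\[
\|ax_N\xi\|\ge\|as_N\xi\|-\|t_N^*b\|-\|x_N-s_N-t_N^*\|.
\]
By ($\beta$), $\|as_N\xi\|^2=\langle s_N^*a^*as_N\xi,\xi\rangle\to\Phi(a^*a)$
uniformly in $\xi$, and $\|t_N^*b\|^2=\|t_N^*bb^*t_N\|\to\Phi(bb^*)$. In view of
($\alpha$), any positive $c<\Phi(a^*a)^{1/2}-\Phi(bb^*)^{1/2}$ will do. For
$x_N^*$, interchange $s_N$ and $t_N$.
\end{proof}

\begin{lemma}\label{lem-comp}
Let $p\in M_n(A)$ be a projection and $a\in M_n(A)$ a contraction with
$\Phi(p)<\Phi(a^*a)$. Then $p$ is equivalent to a projection in $aM_n(A)a^*$.
In particular, $p\lesssim q$ for every projection $q\in M_n(A)$ with
$\Phi(p)<\Phi(q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-bound} with $b=p$, the element $y=ax_Np$ satisfies
$y^*y\ge c^2p$ for large $N$. So $y^*y$ is invertible in $pM_n(A)p$, and
$v=y(y^*y)^{-1/2}$ has $v^*v=p$ and $vv^*\in aM_n(A)a^*$.
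\end{proof}

\begin{theorem}\label{thm-general}
Assume {\rm($\alpha$)} and {\rm($\beta$)}.
\begin{itemize}
\item[{\rm(i)}] If $\varphi$ is a trace whose values on the projections of $A$
are dense in $[0,1]$, then $\RR(A)=0$.
\item[{\rm(ii)}] If $\varphi$ is not a trace, then $A$ is simple and purely
infinite.
\end{itemize}
\end{theorem}

\begin{proof}
(i). Let $h=h_+-h_-\in A$ be self-adjoint and let $\ep>0$. We find an invertible
self-adjoint element within $4\ep$ of $h$. We may suppose that the spectrum of
$h$ meets $(0,\ep)$, since otherwise $h-\ep/2$ is invertible. Using functional
calculus, put
\[
a=\min(h_+/\ep,1),\qquad k=(h-\ep)_+.
\]
Then $ak=k$, and $a$ is a positive contraction that is not a projection. As
$\varphi$ is faithful, $\varphi(a^4)<\varphi(a^2)$, so there is a projection
$q\in A$ with
\[
\varphi(a^4)<\varphi(q)<\varphi(a^2).
\]
Apply Lemma~\ref{lem-bound}, with $n=1$, to the pairs $(a,q)$ and $(q,a^2)$.
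Since $a^2k=k$, we obtain $c>0$ and $x=x_N\in A$ such that
\begin{equation}\label{eq-two}
\|axq\xi\|\ge c\|q\xi\|\quad\text{and}\quad
\|qx^*k\xi\|\ge c\|k\xi\|\qquad(\xi\in H).
\end{equation}

Set $\delta=c\ep/\|x\|$ and $y=(k+\delta a)xq$. We have
$(k+\delta a)^2\ge\delta^2a^2$, so the first inequality in~\eqref{eq-two} gives
$y^*y\ge\delta^2c^2q$. Taking the inverse in $qAq$, we get a projection
\[
p=y(y^*y)^{-1}y^*\in A
\]
with $py=y$. Moreover $h_-p=0$, because $h_-k=h_-a=0$. The equation $y^*(1-p)=0$
says that $qx^*k(1-p)=-\delta\,qx^*a(1-p)$. Hence, by the second inequality
in~\eqref{eq-two},
\[
\|k(1-p)\|\le c^{-1}\|qx^*k(1-p)\|\le c^{-1}\delta\|x\|=\ep,
\]
and therefore $\|k-pkp\|\le2\ep$.

We finish in the usual way (compare~\cite[Lemma~1.4]{DR2}). The self-adjoint
element
\[
h'=p(k+\ep)p-(1-p)(h_-+\ep)(1-p)=pkp-h_-+\ep(2p-1)
\]
is invertible, and $\|h-h'\|\le\|h_+-k\|+\|k-pkp\|+\ep\le4\ep$.

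(ii). By polarization, $\varphi(z^*z)\ne\varphi(zz^*)$ for some contraction
$z\in A$, and we may assume that $\varphi(zz^*)<\varphi(z^*z)$. The column
\[
w=\begin{pmatrix}z\\(1-z^*z)^{1/2}\end{pmatrix}
\]
has $w^*w=1$. Thus $e=ww^*\in M_2(A)$ is a projection with $e\sim1$ and
\[
\Phi(e)=\varphi(zz^*)+1-\varphi(z^*z)<1.
\]
Fix $n$ with $(n+1)\Phi(e)<n$. By Lemma~\ref{lem-comp},
$1_{n+1}\sim e^{\oplus(n+1)}\lesssim1_n$, and by induction $1_m\lesssim1_n$ for
all $m$. So $M_n(A)$ contains $m$ mutually orthogonal projections equivalent to
$1$. Since $\Phi(1_n)=n$, one of them, $p_m$, has $\Phi(p_m)\le n/m$.

Now let $b\in A$ be positive and nonzero. As $\Omega$ is cyclic, there is
$d\in A$ with $bd\Omega\ne0$ and $\|bd\|\le1$. Put $a=bd\oplus0_{n-1}$. Then
$\Phi(a^*a)=\|bd\Omega\|^2>\Phi(p_m)$ for large $m$. By Lemma~\ref{lem-comp},
$p_m$ is equivalent to a projection in $aM_n(A)a^*\subseteq bAb\oplus0_{n-1}$.
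Thus $bAb$ contains a projection equivalent to $1$.

It follows that every nonzero ideal contains $1$, so $A$ is simple. Since
$A\ne\C$, we can take $b$ noninvertible. Then $1\notin bAb$, which shows that $1$
is infinite. Hence every nonzero hereditary subalgebra contains an infinite
projection.
\end{proof}

\section{Application to infinite reduced free products}

Let $(A,\varphi)$ be the reduced free product of the $(A_\iota,\varphi_\iota)$.
We recall how it is defined (see~\cite{VDN}). Let $H_\iota^\circ$ be the
orthogonal complement of $\hat1$ in $L^2(A_\iota,\varphi_\iota)$. Then $A$ acts on
\[
H=\C\Omega\oplus\bigoplus_{m\ge1}\ \bigoplus_{\iota_1\ne\iota_2\ne\cdots\ne\iota_m}
H_{\iota_1}^\circ\otimes\cdots\otimes H_{\iota_m}^\circ,
\]
the vector $\Omega$ is cyclic, and $\varphi$ is its vector state. Let
$P_\iota\in B(H)$ be the projection onto the sum of the summands with
$\iota_1=\iota$. These projections are mutually orthogonal. An element
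$a\in\ker\varphi_\iota$ acts on $(1-P_\iota)H$ by $\eta\mapsto\hat a\otimes\eta$,
where $\hat a\otimes\Omega=\hat a$. Therefore
\begin{equation}\label{eq-ping}
a(1-P_\iota)H\subseteq P_\iota H\qquad(a\in\ker\varphi_\iota).
\end{equation}

As usual, the positive cone $K_0(A)^+$ consists of the classes of projections in
matrix algebras over $A$, and the scale $\Sigma(A)$ of the classes of projections
in $A$. If $\varphi$ is a trace, then $K_0(\varphi)\colon K_0(A)\to\R$ is the
homomorphism with $K_0(\varphi)([p])=\Phi(p)$. We call $K_0(A)$ \emph{weakly
unperforated} if $g\in K_0(A)^+$ whenever $mg\in K_0(A)^+\setminus\{0\}$ for some
$m\in\N$.

\begin{theorem}[Dykema--R\o rdam]\label{thm-main}
Let $(A,\varphi)=\mathop{*}_{\iota\in I}(A_\iota,\varphi_\iota)$, where each
$\varphi_\iota$ is faithful or, more generally, has faithful GNS representation.
Suppose that $\ker\varphi_\iota$ contains a unitary $u_\iota$ for infinitely many
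$\iota\in I$.

When $\varphi$ is a trace, the following hold.
\begin{itemize}
\item[{\rm(i)}] Projections $p,q\in M_n(A)$ with
$(\varphi\otimes\Tr_n)(p)<(\varphi\otimes\Tr_n)(q)$ satisfy $p\lesssim q$.
\item[{\rm(ii)}] The group $K_0(A)$ is weakly unperforated, and
\begin{align*}
K_0(A)^+&=\{0\}\cup\{g\in K_0(A)\mid K_0(\varphi)(g)>0\},\\
\Sigma(A)&=\{0,[1]\}\cup\{g\in K_0(A)\mid 0<K_0(\varphi)(g)<1\}.
\end{align*}
\item[{\rm(iii)}] $A$ has real rank zero precisely when $K_0(\varphi)$ has dense
range in $\R$.
\end{itemize}

When $\varphi$ is not a trace, $A$ is simple and purely infinite.
\end{theorem}

\begin{proof}
Conditions ($\alpha$) and ($\beta$) are verified in Lemma~\ref{lem-free} below.
So the last assertion is Theorem~\ref{thm-general}(ii), and (i) is contained in
Lemma~\ref{lem-comp}. For the rest of the proof $\varphi$ is a trace, and hence
is faithful.

Part (ii) follows from (i) as in~\cite{DR2}. Faithfulness gives both inclusions
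$\subseteq$. Conversely, let $g=[q]-[p]$ with $K_0(\varphi)(g)>0$. By (i),
$p\sim p'\le q$ for some projection $p'$, so $g=[q-p']\in K_0(A)^+$. If also
$K_0(\varphi)(g)<1$, then $q-p'\lesssim1$ by (i), so $g\in\Sigma(A)$. Weak
unperforation is immediate from the formula for $K_0(A)^+$.

If $K_0(\varphi)$ has dense range, then by (ii) the traces of the projections in
$A$ are dense in $[0,1]$, and Theorem~\ref{thm-general}(i) gives $\RR(A)=0$.

Conversely, suppose that $\RR(A)=0$, and let $u=u_\iota u_\kappa$ with
$\iota\ne\kappa$. By freeness, $\varphi(u^j)=0$ for $j\ne0$. So the distribution
of $u$ is Haar measure on the circle, and the distribution $\mu$ of $h=u+u^*$ has
no atoms. Given $\lambda\in\R$, take invertible self-adjoint elements
$h_j\to h-\lambda$. Their distributions converge weakly to that of $h-\lambda$,
which has no atom at $0$. Hence the traces of the projections
$\chi_{(0,\infty)}(h_j)\in A$ converge to $\mu((\lambda,\infty))$. This number
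takes every value in $[0,1]$ as $\lambda$ varies, so the subgroup
$K_0(\varphi)(K_0(A))$ is dense in $\R$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem-free}
Under the hypotheses of Theorem~\ref{thm-main}, for each $n$ there are sequences
$x_N$, $s_N$, $t_N$ satisfying {\rm($\alpha$)} and {\rm($\beta$)}.
\end{lemma}

\begin{proof}
For a finite set $F\subseteq I$, let $\Afr_F$ be the unital $*$--algebra
generated by the $A_\iota$ with $\iota\in F$. We first note that
\begin{equation}\label{eq-compress}
P_\iota bP_\kappa=\delta_{\iota\kappa}\,\varphi(b)P_\iota
\qquad(b\in\Afr_F,\ \ \iota,\kappa\notin F).
\end{equation}
Indeed, this is clear for $b=1$, and $\Afr_F$ is spanned by $1$ and the words
$b=a_1\cdots a_m$ with $a_j\in\ker\varphi_{\iota_j}$, $\iota_j\in F$ and
$\iota_j\ne\iota_{j+1}$. Such a word has $\varphi(b)=0$, and by~\eqref{eq-ping}
it maps $P_\kappa H$ into $P_{\iota_1}H$, which is orthogonal to $P_\iota H$.

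Whenever $u_\iota$ is defined, put
\[
S_\iota=u_\iota(1-P_\iota),\qquad T_\iota=u_\iota^*(1-P_\iota).
\]
Then $S_\iota^*S_\iota=T_\iota^*T_\iota=1-P_\iota$. By~\eqref{eq-ping}, both
operators have range in $P_\iota H$, and
\begin{equation}\label{eq-split}
u_\iota=S_\iota+T_\iota^*+P_\iota u_\iota P_\iota.
\end{equation}
Choose pairwise disjoint sets $J^N_{kl}\subseteq I$, for $N\in\N$ and
$1\le k,l\le n$, each $J^N_{kl}$ consisting of $N$ indices for which $u_\iota$ is
defined. Let $e_{kl}$ be the matrix units of $M_n(\C)$. In what follows, sums run
over all $k,l$ and all $\iota\in J^N_{kl}$. Define
\[
x_N=\frac1{\sqrt N}\sum u_\iota\otimes e_{kl},\qquad
s_N=\frac1{\sqrt N}\sum S_\iota\otimes e_{kl},\qquad
t_N=\frac1{\sqrt N}\sum T_\iota\otimes e_{lk}.
\]
By~\eqref{eq-split},
$x_N-s_N-t_N^*=N^{-1/2}\sum P_\iota u_\iota P_\iota\otimes e_{kl}$. This has norm
at most $N^{-1/2}$, because the $P_\iota$ are mutually orthogonal. Thus
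($\alpha$) holds.

Let $b\in M_n(\Afr_F)$. For large $N$ none of the sets $J^N_{kl}$ meets $F$. Then
by~\eqref{eq-compress} the terms of $s_N^*bs_N$ involving two different indices
vanish, and
\[
s_N^*bs_N=\frac1N\sum\varphi(b_{kk})(1-P_\iota)\otimes e_{ll}
=\Phi(b)1_n-\frac1N\sum\varphi(b_{kk})P_\iota\otimes e_{ll}.
\]
The last term has norm at most $\|b\|/N$. Taking $b=1_n$ shows that the sequence
$(s_N)$ is bounded. Since the union of the $\Afr_F$ is dense in $A$, it follows
that $s_N^*bs_N\to\Phi(b)1_n$ for every $b\in M_n(A)$. The same computation, with
$k$ and $l$ interchanged, applies to $t_N$. Thus ($\beta$) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avi} {\sc D.\ Avitzour,}
Free products of C$^*$--algebras,
{\em Trans.\ Amer.\ Math.\ Soc.} {\bf 271} (1982).

\bibitem{Bell} {\sc J.\ Bell,}
Selfless nonnuclear crossed products,
arXiv:2609.34011.

\bibitem{BP} {\sc L.G.\ Brown, G.K.\ Pedersen,}
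C$^*$--algebras of real rank zero,
{\em J.\ Funct.\ Anal.} {\bf 99} (1991), 131--149.

\bibitem{Cun} {\sc J.\ Cuntz,}
K-theory for certain C$^*$--algebras,
{\em Ann.\ of Math.} {\bf 113} (1981), 181--197.

\bibitem{DHR} {\sc K.J.\ Dykema, U.\ Haagerup, M.\ R\o rdam,}
The stable rank of some free product C$^*$--algebras,
{\em Duke Math.\ J.} {\bf 90} (1997), 95--121; correction, {\bf 94} (1998), 213.

\bibitem{DR1} {\sc K.J.\ Dykema, M.\ R\o rdam,}
Projections in free product C$^*$--algebras,
{\em Geom.\ Funct.\ Anal.} {\bf 8} (1998), 1--16.

\bibitem{DR2} {\sc K.J.\ Dykema, M.\ R\o rdam,}
Projections in free product C$^*$--algebras, II,
{\em Math.\ Z.} {\bf 234} (2000), 103--113; arXiv:math/9911009.

\bibitem{Gou} {\sc M.\ Gould,}
The selfless dichotomy,
arXiv:2606.09654.

\bibitem{GR} {\sc M.\ Gould, L.\ Robert,}
Regularity and selfless cp maps,
arXiv:2610.34000.

\bibitem{Haa} {\sc U.\ Haagerup,}
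Quasitraces on exact C$^*$--algebras are traces,
{\em C.\ R.\ Math.\ Acad.\ Sci.\ Soc.\ R.\ Can.} {\bf 36} (2014), 67--92;
arXiv:1403.7653.

\bibitem{HP} {\sc U.\ Haagerup, G.\ Pisier,}
Bounded linear operators between C$^*$--algebras,
{\em Duke Math.\ J.} {\bf 71} (1993), 889--925.

\bibitem{HMT} {\sc N.\ Halko, P.G.\ Martinsson, J.A.\ Tropp,}
Finding structure with randomness: probabilistic algorithms for constructing
approximate matrix decompositions,
{\em SIAM Rev.} {\bf 53} (2011), 217--288.

\bibitem{Oza} {\sc N.\ Ozawa,}
Proximality and selflessness for group C$^*$--algebras,
arXiv:2508.07938.

\bibitem{Rob} {\sc L.\ Robert,}
Selfless C$^*$--algebras,
arXiv:2309.14188.

\bibitem{Ror} {\sc M.\ R\o rdam,}
On the structure of simple C$^*$--algebras tensored with a UHF-algebra, II,
{\em J.\ Funct.\ Anal.} {\bf 107} (1992), 255--269.

\bibitem{Voi} {\sc D.\ Voiculescu,}
Symmetries of some reduced free product C$^*$--algebras,
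Lecture Notes in Mathematics, vol.\ 1132, Springer-Verlag, 1985, 556--588.

\bibitem{VDN} {\sc D.\ Voiculescu, K.J.\ Dykema, A.\ Nica,}
{\em Free Random Variables},
CRM Monograph Series, vol.\ 1, American Mathematical Society, 1992.

\end{thebibliography}
\end{document}
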